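\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cs}{C_{\mathrm{s}}}
\newcommand{\CG}{C_{\mathrm{s}}^{\mathsf{G}}}
\newcommand{\overC}{\overline{C}}

\begin{document}

\title{A Short Proof of the Partial Strong Converse\\ for Degraded Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tan and Bloch showed that, as long as the leakage vanishes, tolerating an error probability $\eps<1$ does not increase the secrecy capacity of a degraded discrete memoryless wiretap channel. We give a short, self-contained proof. The converse consists of two applications of Jensen's inequality to the probability of one event, followed by the continuity of mutual information. It needs no capacity-achieving distribution, minimax theorem, law of large numbers or chain rule. The same argument gives a necessary and sufficient condition for the partial strong converse to hold for non-stationary degraded channels. With a moment computation in place of continuity, it also covers the Gaussian wiretap channel.
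\end{abstract}

\section{Introduction}
Confidential data often travel over links that others can overhear. The basic information-theoretic model of this situation is Wyner's {\em wiretap channel}~\cite{Wyner}. A sender encodes a message $M$ into $X^n$. A legitimate receiver must recover $M$ from $Y^n$, and an eavesdropper should learn almost nothing about $M$ from $Z^n$. When the channel $W$ is discrete, memoryless and degraded, the best rate at which both the error probability and the leakage can vanish is
\begin{equation}
\Cs(W):=\max_{P_X} I(X;Y|Z). \label{eq:Cs}
\end{equation}

Tan and Bloch~\cite[Thm.~3]{TB} proved that the best rate is still $\Cs(W)$ if the error probability is merely bounded away from one, even along a subsequence of blocklengths and under a very weak notion of vanishing leakage. They called this a {\em partial strong converse}. In this paper, we give a simpler proof of their theorem.

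\subsection{Related Work}
The proof in~\cite{TB} starts from an information spectrum formula for the capacity of a general wiretap channel. This formula is reduced to~\eqref{eq:Cs} by a spectral data processing inequality, the Karush--Kuhn--Tucker (KKT) conditions for~\eqref{eq:Cs}, a variance bound and Chebyshev's inequality.

The shortest earlier proof that we know is due to Hayashi, Tyagi and Watanabe~\cite{HTW}, who measure leakage by variational distance and also allow public feedback and non-vanishing leakage. They compare $W$ with channels of the form $V_2(z|x)V_1(y|z)$. Their proof rests on three results: a reduction from secret key agreement to hypothesis testing, a strong Stein lemma for channels, and a minimax identity. Yang, Schaefer and Poor~\cite{YSP} sharpened this approach to obtain second-order bounds.

Tyagi and Watanabe~\cite{TW} proved a strong converse for non-degraded channels. (See also~\cite{WU,GW}, and the reservations about those two arguments in~\cite{TW}.) Following Gu and Effros~\cite{GE}, they condition on the success of the code, and following Oohama~\cite{Oohama}, they pay for the change of measure with a divergence penalty. For the wiretap channel, their proof also expurgates messages and single-letterizes a variational formula with an auxiliary random variable. Related changes of measure for channel coding appear in~\cite{DK,HWS}. Recently, exponential strong converses were proved for private communication over quantum channels~\cite{Wilde,BT,CHT}. These results are much more general and use heavier tools, such as quantum blowing-up lemmas and integral representations of R\'enyi quantities.

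\subsection{Summary of Our Approach}
We condition on the event that the receiver is correct and the eavesdropper's posterior probability of the true message is small. Let $Q_j$ be the conditional law of the $j$-th letters $(X_j,Y_j,Z_j)$. Jensen's inequality bounds the probability of this event under any other memoryless channel in terms of the $Q_j$ alone. We try two channels. The first, $Q_j(y,z|x)$, shows that on average $Q_j$ nearly obeys the true channel law. The second, $W(z|x)Q_j(y|z)$, bounds the rate by the average of $I(X;Y|Z)$ under $Q_j$. Continuity finishes the proof.

The conditioning and the continuity step are taken from~\cite{GE,TW}, and the form of the second channel is taken from~\cite{HTW,YSP}. Our use of Jensen's inequality is the one that underlies the EM algorithm~\cite{DLR}. What we add is to read the backward channel $Q_j(y|z)$ off the conditioned law. In~\cite{TB,HTW}, one backward channel has to work for all inputs. Finding it takes the KKT conditions or a minimax theorem, and using it takes a concentration bound. Ours is fitted to the code, so both steps disappear. Our bounds are also sums over letters from the outset, so the expurgation and single-letterization of~\cite{TW} are not needed.

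\subsection{Main Contributions}
Our main contribution is the converse argument in Section~\ref{sec:prf_bound}. Together with a standard random coding argument, which we include, it proves the main theorem of~\cite{TB} for all six secrecy metrics, and for both the ordinary and the optimistic capacities. One of the six metrics is vacuous as defined in~\cite{TB}. The partial strong converse holds for it too, but the value of the capacity must be corrected; see Section~\ref{sec:model}. As by-products, we recover the Gaussian theorem of~\cite{TB} and obtain the necessary and sufficient condition for non-stationary channels that was left open there.

\subsection{Paper Organization}
Section~\ref{sec:defs} contains the definitions and Section~\ref{sec:main} the results. Section~\ref{sec:concl} mentions two further questions. All theorems are proved in Section~\ref{sec:prfs}; the main theorem needs only Sections~\ref{sec:prf_bound} and~\ref{sec:prf_dm}.

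\section{System Model and Definitions}\label{sec:defs}
\subsection{Basic Notations}
Logarithms are natural, $[1:k]:=\{1,\ldots,k\}$, and $\bx=(x_1,\ldots,x_n)$. Alphabets are finite, except for the Gaussian channel. An input distribution $P$ and a channel $W$ induce the joint distribution $P\times W$. Marginals and conditionals are identified by their arguments, as in $W(z|x)$, $W(y|x,z)$ and $Q(y|z)$. A conditional distribution given a null event is chosen arbitrarily. We write $\bbE_Q$ and $I_Q$ for expectation and mutual information under $Q$. The variational distance is $\bbV(P,Q):=\sup_{\mathcal A}|P(\mathcal A)-Q(\mathcal A)|$, and Pinsker's inequality states that $D(P\|Q)\ge2\bbV(P,Q)^2$.

\subsection{System Model}\label{sec:model}
A memoryless wiretap channel has the law $W^n(\by,\bz|\bx)=\prod_{j=1}^nW_j(y_j,z_j|x_j)$. If the alphabets are finite and $W_j=W$ for all $j$, we call it a {\em discrete memoryless wiretap channel} (DM-WTC). A channel $W$ is {\em degraded} if $W(y,z|x)=W(y|x)B(z|y)$ for some channel $B$. In that case $I(X;Y|Z)=I(X;Y)-I(X;Z)$.

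A {\em code} of length $n$ has a message $M$ uniform on $[1:M_n]$, a stochastic encoder $P_{X^n|M}$, and a decoder $\varphi_n:\calY^n\to[1:M_n]$. Its error probability is $\eps_n:=\Pr(\varphi_n(Y^n)\ne M)$. The following definitions are those of~\cite{TB}, where the metrics are taken from~\cite{BL}.

\begin{definition}\label{def:metrics}
Let $\Lambda:=\log\frac{P_{MZ^n}(M,Z^n)}{P_M(M)P_{Z^n}(Z^n)}$. For $\eta>0$, the secrecy metrics are
\begin{align*}
\bbS_1&:=I(M;Z^n), & \bbS_2&:=\bbV(P_{MZ^n},P_M\times P_{Z^n}), & \bbS_3^\eta&:=\Pr(\Lambda>\eta),\\
\bbS_4&:=\bbS_1/n, & \bbS_5&:=\bbS_2/n, & \bbS_6^\eta&:=\Pr(\Lambda>n\eta).
\end{align*}
A sequence of codes is {\em $i$-secure} if $\bbS_i\to0$. For $i=6$, this is required for every $\eta>0$. For $i=3$, it may be required for one $\eta$ or for all; our results hold either way.
\end{definition}

\begin{definition}
The rate of a sequence of codes is $\liminf_n\frac1n\log M_n$. The {\em $(i)$-capacity} $C^{(i)}$ is the supremum of the rates of $i$-secure sequences with $\eps_n\to0$. The {\em $(i)$-optimistic capacity} $\overC^{(i)}$ is the supremum of the rates of $i$-secure sequences with $\liminf_n\eps_n<1$. The {\em partial strong converse} holds under $\bbS_i$ if $C^{(i)}=\overC^{(i)}$.
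\end{definition}

The capacities defined by $\limsup_n\eps_n\le\eps$ for $\eps\in[0,1)$, or by $\liminf_n\eps_n<\eps$ for $\eps\in(0,1]$, lie between $C^{(i)}$ and $\overC^{(i)}$. The partial strong converse therefore makes them all equal.

To compare the metrics, note that for $t>0$,
\begin{equation}
\Pr(\Lambda>t)\le\frac{\bbS_2}{1-e^{-t}}\qquad\text{and}\qquad\Pr(\Lambda>t)\le\frac{\bbS_1+1}{t}. \label{eq:tails}
\end{equation}
The first bound holds because $\{\Lambda>t\}$ has probability at most $e^{-t}\Pr(\Lambda>t)$ under $P_M\times P_{Z^n}$. The second is Markov's inequality, since $\max\{\Lambda,0\}\le\Lambda+e^{-\Lambda}$ and $\bbE[e^{-\Lambda}]\le1$. With Pinsker's inequality, we get the implications $1\Rightarrow2\Rightarrow3\Rightarrow6$ and $1\Rightarrow4\Rightarrow6$ between the notions of security. Hence
\begin{equation}
C^{(1)}\le C^{(i)}\le\overC^{(i)}\le\overC^{(6)}\qquad\text{for } i\ne5. \label{eq:order}
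\end{equation}

Two points in Definition~\ref{def:metrics} need care. Both are illustrated by the binary channel $Y=Z=X$, for which $\Cs(W)=0$.
\begin{itemize}
\item Since $\bbS_5\le1/n$, every sequence of codes is $5$-secure. In the example $C^{(5)}=\log2$, so the value $\Cs(W)$ stated in~\cite{TB} cannot be right for $i=5$. We prove the correct value.
\item The converse proof in~\cite{TB} uses $\bbS_6^\eta\to0$ for every $\eta$, as we do. This is necessary for the capacity to be $\Cs(W)$: since $\Lambda\le\log M_n$, a single fixed $\eta$ permits the rate $\min\{\eta,\log2\}$ in the example. Remark~\ref{rem:eta} covers a fixed $\eta$ as well.
\end{itemize}

\section{Main Results}\label{sec:main}
We first state a bound for a single code, and then its consequences.

\subsection{A Converse Bound for Memoryless Wiretap Channels}
The channels in the next theorem need not be degraded; $\Cs(W_j)$ simply denotes the maximum in~\eqref{eq:Cs}.

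\begin{theorem}[Finite Blocklength Bound]\label{thm:bound}
For every $\gamma>0$ there is a $\lambda\ge0$, depending only on $\gamma$ and the alphabet sizes, with the following property. For all channels $W_1,\ldots,W_n$ and all $\eta>0$, every code with $\eps_n+\bbS_6^\eta<1$ satisfies
\begin{equation}
\log M_n\le\sum_{j=1}^n\Cs(W_j)+n(\eta+\gamma)+(1+\lambda)\log\frac1{1-\eps_n-\bbS_6^\eta}. \label{eq:bound}
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:prf_bound}.

\subsection{Strong Converse Theorems for Specific Wiretap Channel Models}
\subsubsection{Degraded Discrete Memoryless Wiretap Channels}
The following is the main theorem of Tan and Bloch~\cite[Thm.~3]{TB}, with the value for $i=5$ corrected.

\begin{theorem}[Degraded DM-WTCs]\label{thm:dm}
Let $W$ be a degraded DM-WTC. Then $C^{(i)}=\overC^{(i)}$ for every $i\in[1:6]$. The common value is $\Cs(W)$ for $i\ne5$, and $\max_{P_X}I(X;Y)$ for $i=5$.
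\end{theorem}

The proof is in Section~\ref{sec:prf_dm}. By the first bound in~\eqref{eq:tails}, Theorem~\ref{thm:bound} also limits the rate to $\Cs(W)$ whenever $\liminf_n(\eps_n+\bbS_2)<1$. This is the strong converse of~\cite{HTW} for codes without feedback.

\begin{remark}\label{rem:eta}
If $\bbS_6^\eta\to0$ is required for only one fixed $\eta$, the partial strong converse still holds. Both capacities then equal $\max_{P_X}\min\{I(X;Y),\,I(X;Y|Z)+\eta\}$; see Section~\ref{sec:prf_eta}.
\end{remark}

\subsubsection{Non-Stationary Wiretap Channels}
In~\cite[Thm.~4]{TB}, the partial strong converse is proved for weakly symmetric degraded channels, provided that the Ces\`aro means of the receiver's and of the eavesdropper's Shannon capacities both converge. For such channels $\Cs(W_j)$ is the difference of these two capacities, so that result is a special case of the next one.

\begin{theorem}[Non-Stationary Wiretap Channels]\label{thm:non}
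Let $W_1,W_2,\ldots$ be degraded channels on fixed finite alphabets, and let $a_n:=\frac1n\sum_{j=1}^n\Cs(W_j)$. For $i\ne5$,
\begin{equation}
C^{(i)}=\liminf_{n\to\infty}a_n\qquad\text{and}\qquad\overC^{(i)}=\limsup_{n\to\infty}a_n.
\end{equation}
Thus the partial strong converse holds if and only if $a_n$ converges. For $i=5$, the same is true with the Shannon capacity of $W_j(y|x)$ in place of $\Cs(W_j)$.
\end{theorem}

The proof is in Section~\ref{sec:prf_non}.

\subsubsection{Gaussian Wiretap Channels}
Let $0<\sigma_1<\sigma_2$. In the Gaussian wiretap channel~\cite{LH}, $W(y|x)$ is the $\calN(x,\sigma_1^2)$ density, $B(z|y)$ is the $\calN(y,\sigma_2^2-\sigma_1^2)$ density, and codes must satisfy $\|X^n\|_2^2\le nS$ almost surely, where $S>0$. Put
\begin{equation}
\CG:=\frac12\log\Big(1+\frac S{\sigma_1^2}\Big)-\frac12\log\Big(1+\frac S{\sigma_2^2}\Big).
\end{equation}

\begin{theorem}[Gaussian Wiretap Channels]\label{thm:gauss}
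For the Gaussian wiretap channel, $C^{(i)}=\overC^{(i)}$ for every $i\in[1:6]$. The common value is $\CG$ for $i\ne5$, and $\frac12\log(1+S/\sigma_1^2)$ for $i=5$.
\end{theorem}

This is~\cite[Thm.~5]{TB}, with the same correction for $i=5$. It is proved in Section~\ref{sec:prf_gauss}.

\section{Conclusion and Future Work}\label{sec:concl}
The partial strong converse for degraded DM-WTCs follows from running a code over two test channels built from its own success event. We mention two questions that this argument leaves open.

First, for non-degraded channels, Theorem~\ref{thm:bound} gives the bound $\max_{P_X}I(X;Y|Z)$, which can exceed the secrecy capacity. It would be interesting to find test channels that give the result of~\cite{TW} as directly.

Second, our constant $\lambda$ comes from a crude continuity estimate. A finer treatment of~\eqref{eq:close} and~\eqref{eq:rate} below might give second-order bounds comparable to those of~\cite{YSP}.

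\section{Proofs}\label{sec:prfs}
\subsection{Proof of Theorem~\ref{thm:bound}}\label{sec:prf_bound}
\begin{proof}
Put $\tau:=e^{n\eta}/M_n$ and
\begin{equation}
\calE:=\big\{(m,\bx,\by,\bz):\ \varphi_n(\by)=m,\ \ P_{MZ^n}(m,\bz)\le\tau P_{Z^n}(\bz)\big\}.
\end{equation}
By the union bound, $p:=\Pr(\calE)\ge1-\eps_n-\bbS_6^\eta>0$. Let $Q_j$ be the law of $(X_j,Y_j,Z_j)$ given $\calE$, and let $P_j$ be its $\calX$-marginal.

Let $U_1,\ldots,U_n$ be channels with $U_j(y,z|x)>0$ on the support of $Q_j$. Write $p_U$ for the probability of the same set $\calE$ when the same encoder is used over $\prod_jU_j$. By Jensen's inequality,
\begin{equation}
\log\frac{p_U}{p}\ \ge\ \log\bbE\bigg[\prod_{j=1}^n\frac{U_j(Y_j,Z_j|X_j)}{W_j(Y_j,Z_j|X_j)}\,\bigg|\,\calE\bigg]\ \ge\ \sum_{j=1}^n\bbE_{Q_j}\bigg[\log\frac{U_j(Y,Z|X)}{W_j(Y,Z|X)}\bigg]. \label{eq:jensen}
\end{equation}
The first step only discards the points of $\calE$ that are impossible under the true channel. We apply~\eqref{eq:jensen} twice.

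First, take $U_j(y,z|x)=Q_j(y,z|x)$. Since $p_U\le1$,
\begin{equation}
\sum_{j=1}^nD(Q_j\|P_j\times W_j)\le\log\frac1p. \label{eq:close}
\end{equation}

Second, take $U_j(y,z|x)=W_j(z|x)Q_j(y|z)$. Over this channel, $(M,Z^n)$ keeps its law $P_{MZ^n}$, and $Y^n$ is generated from $Z^n$ alone. On $\calE$, the message is determined by $\by$ and satisfies $P_{MZ^n}(m,\bz)\le\tau P_{Z^n}(\bz)$. Hence
\begin{equation}
p_U\le\sum_{\by,\bz}\tau P_{Z^n}(\bz)\prod_{j=1}^nQ_j(y_j|z_j)=\tau, \label{eq:tau}
\end{equation}
and~\eqref{eq:jensen} gives
\begin{equation}
\log\frac p\tau\le\sum_{j=1}^n\bbE_{Q_j}\bigg[\log\frac{W_j(Y|X,Z)}{Q_j(Y|Z)}\bigg]\le\sum_{j=1}^nI_{Q_j}(X;Y|Z). \label{eq:rate}
\end{equation}
The last step replaces $W_j(y|x,z)$ by $Q_j(y|x,z)$, which adds a nonnegative conditional relative entropy.

It remains to use continuity. The map $Q\mapsto I_Q(X;Y|Z)$ is uniformly continuous on the probability simplex of $\calX\times\calY\times\calZ$. Choose $\theta>0$ so that it changes by at most $\gamma$ when $\bbV(Q,Q')\le\theta$, and put $\lambda:=(\log|\calY|)/(2\theta^2)$. When $\bbV(Q,Q')>\theta$, Pinsker's inequality gives $\lambda D(Q\|Q')\ge\log|\calY|\ge I_Q(X;Y|Z)$. So for all $Q$ and $Q'$,
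\begin{equation}
I_Q(X;Y|Z)\le I_{Q'}(X;Y|Z)+\gamma+\lambda D(Q\|Q'). \label{eq:cont}
\end{equation}
Apply this to each term of~\eqref{eq:rate} with $Q'=P_j\times W_j$, and use~\eqref{eq:close}. The result is
\begin{equation}
\log M_n\le\sum_{j=1}^nI_{P_j\times W_j}(X;Y|Z)+n(\eta+\gamma)+(1+\lambda)\log\frac1p, \label{eq:final}
\end{equation}
which implies~\eqref{eq:bound}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dm}}\label{sec:prf_dm}
\begin{proof}
For $i\ne5$, it suffices by~\eqref{eq:order} to show that $\overC^{(6)}\le\Cs(W)\le C^{(1)}$. For $i=5$ there is no secrecy constraint, so that case is the case $i=1$ for the channel in which $Z$ is replaced by a constant.

{\em Converse.} Take a $6$-secure sequence with $\liminf_n\eps_n<1$, and fix $\eta,\gamma>0$. Along a subsequence, $1-\eps_n-\bbS_6^\eta$ stays above a positive constant. By~\eqref{eq:bound}, the rate is at most $\Cs(W)+\eta+\gamma$. Letting $\eta,\gamma\downarrow0$ gives $\overC^{(6)}\le\Cs(W)$.

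{\em Achievability.} This is the known resolvability argument~\cite{Hayashi06,Hayashi11,HK}. For later use, we allow the degraded channels $W_j$ to depend on $j$.

Draw $M_nK$ independent codewords, indexed by $(m,k)\in[1:M_n]\times[1:K]$, from the product of input distributions that attain the $\Cs(W_j)$. To send $m$, transmit codeword $(m,k)$ with $k$ uniform. The receiver decodes $(m,k)$ by maximum likelihood. Let $q_Y$ and $q_Z$ be the laws of $Y^n$ and $Z^n$ averaged over the codebook; they are product distributions. Put
\begin{equation*}
\imath_Y:=\log\frac{W^n(Y^n|X^n)}{q_Y(Y^n)},\qquad\imath_Z:=\log\frac{W^n(Z^n|X^n)}{q_Z(Z^n)}.
\end{equation*}
All expectations below include the codebook. By degradedness, the means $I_Y$ and $I_Z$ of $\imath_Y$ and $\imath_Z$ satisfy $I_Y-I_Z=\sum_j\Cs(W_j)$. Let $s\in(0,1]$.

Given $(X^n,Y^n)$, another codeword is at least as likely as the transmitted one with probability at most $e^{-\imath_Y}$, by Markov's inequality. Thus
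\begin{equation}
\bbE[\eps_n]\le\bbE\big[\min\{1,M_nKe^{-\imath_Y}\}\big]\le(M_nK)^s\,\bbE[e^{-s\imath_Y}]. \label{eq:err}
\end{equation}
For the drawn codebook, let $\rho:=P_{Z^n|M}(Z^n|M)/q_Z(Z^n)$. This is an average of $K$ terms, one for each codeword of the message. The transmitted codeword contributes $e^{\imath_Z}$, and every other term has mean one given $(X^n,Z^n)$. So
\begin{equation}
\bbE[\rho\,|\,X^n,Z^n]\le1+e^{\imath_Z}/K. \label{eq:rho}
\end{equation}
For a fixed codebook, the mean of $\log\rho$ is $\bbS_1+D(P_{Z^n}\|q_Z)\ge\bbS_1$. Jensen's inequality and the bound $s\log(1+u)\le\log(1+u^s)\le u^s$ now give
\begin{equation}
\bbE[\bbS_1]\le\bbE\big[\log(1+e^{\imath_Z}/K)\big]\le s^{-1}K^{-s}\,\bbE[e^{s\imath_Z}]. \label{eq:leak}
\end{equation}

Both $\imath_Y$ and $\imath_Z$ are sums of $n$ independent single-letter information densities $\imath$. Each satisfies $\bbE[e^{-\imath}]\le1$, and also $\bbE[e^{\imath}]\le|\calX|$ because $e^\imath\le1/P_X(X)$. For $|t|\le1$, the exponential series gives $e^{tu}\le1+tu+t^2(e^u+e^{-u})$. Hence, with $c:=|\calX|+1$,
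\begin{equation}
\bbE[e^{-s\imath_Y}]\le e^{-sI_Y+ncs^2},\qquad\bbE[e^{s\imath_Z}]\le e^{sI_Z+ncs^2}. \label{eq:mgf}
\end{equation}
For $\gamma\in(0,1)$, choose $K=\lceil e^{I_Z+n\gamma}\rceil$, $M_n=\lceil e^{I_Y-I_Z-2n\gamma}\rceil$ and $s=\gamma/(2c)$. If $M_n=1$, there is neither error nor leakage. Otherwise $M_nK\le4e^{I_Y-n\gamma}$, and we apply~\eqref{eq:err}, \eqref{eq:leak} and~\eqref{eq:mgf}. In both cases, some codebook satisfies
\begin{equation}
\log M_n\ge\sum_{j=1}^n\Cs(W_j)-2n\gamma,\qquad\eps_n+\bbS_1\le(4+s^{-1})\,e^{-n\gamma^2/(4c)}. \label{eq:direct}
\end{equation}
Taking $W_j=W$ and letting $\gamma\downarrow0$ gives $C^{(1)}\ge\Cs(W)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:non}}\label{sec:prf_non}
\begin{proof}
Consider a $6$-secure sequence. If $\eps_n\to0$, then~\eqref{eq:bound} gives $\frac1n\log M_n\le a_n+\eta+\gamma+o(1)$. If only $\liminf_n\eps_n<1$, the same holds along a subsequence. Hence $C^{(6)}\le\liminf_na_n$ and $\overC^{(6)}\le\bar a:=\limsup_na_n$.

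The codes in~\eqref{eq:direct} show that $C^{(1)}\ge\liminf_na_n$. To get $\overC^{(1)}\ge\bar a$, use these codes along a subsequence on which $a_n\to\bar a$. At all other lengths, map $\lceil e^{n\bar a}\rceil$ messages to one fixed input, which leaks nothing. The implications preceding~\eqref{eq:order} settle all $i\ne5$. For $i=5$, replace $Z$ by a constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{sec:prf_gauss}
\begin{proof}
We show that $\overC^{(6)}\le\CG\le C^{(1)}$. For $i=5$, replace $Z$ by a constant and omit all terms that involve $\sigma_2$. The moment computation and the truncation below are standard, and are also used in~\cite{TB}.

{\em Converse.} For $\ell=1,2$, let $g_\ell$ be the $\calN(0,S+\sigma_\ell^2)$ density. Then $g(y|z):=g_1(y)B(z|y)/g_2(z)$ is a channel from $\calZ$ to $\calY$. Take $U_j(y,z|x)=W(z|x)g(y|z)$. The derivations of~\eqref{eq:jensen} and~\eqref{eq:tau} hold with densities and with $g(y|z)$ in place of $Q_j(y|z)$. They give
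\begin{equation}
\log\frac p\tau\le\bbE[T|\calE],\qquad T:=\sum_{j=1}^n\bigg(\log\frac{W(Y_j|X_j)}{g_1(Y_j)}-\log\frac{W(Z_j|X_j)}{g_2(Z_j)}\bigg).
\end{equation}
Given $X_j=x$, each logarithm has the form
\begin{equation*}
\frac12\log\Big(1+\frac S{\sigma_\ell^2}\Big)+\frac{(x^2-S)+2xN+S(1-N^2/\sigma_\ell^2)}{2(S+\sigma_\ell^2)},\qquad N\sim\calN(0,\sigma_\ell^2),
\end{equation*}
with $\ell=1$ for $Y_j$ and $\ell=2$ for $Z_j$. Since $\|X^n\|_2^2\le nS$ and $\sigma_1<\sigma_2$, we have $\bbE[T|X^n]\le n\CG$. Given $X^n$, the $n$ summands are independent with variances $O(1+X_j^2)$. The conditional variance of $T$ is thus at most $vn$, for a constant $v=v(S,\sigma_1,\sigma_2)$. The Cauchy--Schwarz inequality, applied to $T-\bbE[T|X^n]$ and the indicator of $\calE$, yields $\bbE[T|\calE]\le n\CG+\sqrt{vn/p}$. Therefore
\begin{equation}
\log M_n\le n(\CG+\eta)+\sqrt{vn/p}+\log(1/p),
\end{equation}
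and $\overC^{(6)}\le\CG$ follows as in Section~\ref{sec:prf_dm}.

{\em Achievability.} Fix $S'\in(0,S)$, and define $q_Y,q_Z,\imath_Y,\imath_Z,I_Y,I_Z$ from the i.i.d.\ $\calN(0,S')$ input. This input meets the power constraint with probability $\mu_n\to1$. Draw the codewords conditioned on meeting it. This multiplies the mean of any nonnegative function of one codeword by at most $1/\mu_n$. So the $1$ in~\eqref{eq:rho} becomes $1/\mu_n$, and~\eqref{eq:err} and~\eqref{eq:leak} become
\begin{equation*}
\bbE[\eps_n]\le\mu_n^{-2}(M_nK)^s\,\bbE[e^{-s\imath_Y}],\qquad\bbE[\bbS_1]\le\log\frac1{\mu_n}+\frac{\bbE[e^{s\imath_Z}]}{\mu_nsK^s},
\end{equation*}
with the right-hand sides computed under the i.i.d.\ input. The single-letter information densities are quadratic in Gaussian variables, so their moment generating functions are finite near zero. Hence~\eqref{eq:mgf} holds for some $c$ and all small $s$. For small $\gamma$, the earlier choices of $K$, $M_n$ and $s$ give $\bbE[\eps_n+\bbS_1]\to0$. Letting $\gamma\downarrow0$ and then $S'\uparrow S$ proves that $C^{(1)}\ge\CG$.
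\end{proof}

\subsection{Proof of Remark~\ref{rem:eta}}\label{sec:prf_eta}
\begin{proof}
For the converse, work along a subsequence on which $p$ stays above a positive constant. Apply~\eqref{eq:jensen} with $U_j(y,z|x)=Q_j(y)B(z|y)$. Over this channel $Y^n$ is independent of $M$, so $p_U\le1/M_n$. As in~\eqref{eq:rate}, we get $\log(pM_n)\le\sum_jI_{Q_j}(X;Y)$. The proof of~\eqref{eq:cont} applies equally to $I(X;Y)$, so~\eqref{eq:close} gives
\begin{equation}
\log M_n\le\sum_{j=1}^nI_{P_j\times W}(X;Y)+n\gamma+O(1). \label{eq:final2}
\end{equation}
Both $I(X;Y)$ and $I(X;Y|Z)=H(Y|Z)-H(Y|X,Z)$ are concave in the input distribution. We may therefore replace every $P_j$ in~\eqref{eq:final} and~\eqref{eq:final2} by the average $\frac1n\sum_jP_j$. Letting $\gamma\downarrow0$ proves the upper bound.

For achievability, fix $P_X$ and $0<R<\min\{I(X;Y),I(X;Y|Z)+\eta\}$. Choose $R'$ with $\max\{0,I(X;Z)-\eta\}<R'<I(X;Y)-R$. Use the random code of Section~\ref{sec:prf_dm} with input $P_X$, $M_n=\lceil e^{nR}\rceil$ and $K=\lceil e^{nR'}\rceil$. We have $e^\Lambda=\rho\cdot q_Z(Z^n)/P_{Z^n}(Z^n)$, and the second factor has mean at most one. By Markov's inequality, Jensen's inequality and~\eqref{eq:rho},
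\begin{equation*}
\bbE[\bbS_6^\eta]\le e^{-n\gamma}+e^{-sn(\eta-\gamma)}\,\bbE[\rho^s]\le e^{-n\gamma}+e^{-sn(\eta-\gamma)}\big(1+K^{-s}\,\bbE[e^{s\imath_Z}]\big).
\end{equation*}
For small $\gamma$ and $s$, this bound and~\eqref{eq:err} both tend to zero by~\eqref{eq:mgf}. Thus $R$ is achievable.
\end{proof}

\end{document}
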